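# Transmon-qubit readout using a commensurate Kerr latch that is exactly immune to qubit relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a nonlinear polariton meter can hold the outcome of a qubit measurement for an unlimited time, however short the qubit lifetime $T_1$. The meter receives a two-photon pump, and its qubit-dependent shift $2\chi$ is tuned to an integer multiple $m$ of its self-Kerr rate $U$. The pointer of the excited qubit is then exactly a coherent state. If the qubit relaxes, this pointer stays exactly within $m+1$ displaced Fock states. We prove that the two pointers cannot both be confined in this way, and we bound the switching of the second one explicitly. The result is a finite-time bound on the assignment error in the full master equation, in which $T_1$ enters only through a short capture pulse. With 16-photon pointers, 4% detection efficiency and a 10 ns capture that uses one further drive, the error is below $2\times10^{-3}$ for $T_1=3.3\,\mu$s and can be below $10^{-4}$ for $T_1=100\,\mu$s. These are bounds for a model. No experiment or simulation is reported.

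## I. Introduction

In a linear dispersive readout, the qubit has to survive until enough signal has been collected. A noisy amplifier lengthens this time and so increases the relaxation error. Bifurcation amplifiers and parametric oscillators reduce this error by latching the result in a bistable resonator [2–5].

Dassonneville *et al.* [1] brought latching to the few-photon regime, using a polariton meter with a non-perturbative cross-Kerr coupling to a transmon. They measured a fidelity of 98.6% in 500 ns without a quantum-limited amplifier. Related couplings have since reached 99.8% [6], and 99.4% in 68 ns [7], also without such an amplifier. A recent dispersive readout with a parametric amplifier has an error of 0.17%, dominated by relaxation [8].

In these bistable meters the latch is only metastable. Quantum fluctuations switch the resonator between its two states [9], and Ref. [7] attributes part of its error to such events. Switching rates have been obtained from instanton methods [10] and from a conjecture based on the exact steady state [11]. A relaxation event adds a further difficulty, because it shifts the resonator by $2\chi$ and leaves it far from any stationary state. Reference [1] treats the survival of the latch semiclassically.

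In this paper, we make that survival exact. We build on photon blockade in a displaced frame [12,13], which also explains the degeneracies of detuned Kerr parametric oscillators [14,15]. The new observation is that, for $2\chi=mU$, one set of drives blockades the meter for both qubit states, and relaxation maps one blockaded subspace into the other. Section II defines the model and Sec. III establishes the latch. Section IV bounds the output of the other pointer. Section V combines the two into a readout with a proved error bound.

## II. Driving the polariton meter

### A. Pumped polariton coupled to a qubit

We keep one polariton mode $a$ and set $\hbar=1$, $K=U/2$. In the frame of the drive,

$$H=Ka^{\dagger2}a^2+\delta\,a^\dagger a+(\epsilon a^\dagger-K\lambda a^{\dagger2}+{\rm h.c.})+2\chi|e\rangle\langle e|(a-\zeta)^\dagger(a-\zeta),\tag{1}$$

$$\dot\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho+T_1^{-1}\mathcal D[\sigma_-]\rho .\tag{2}$$

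For $\lambda=\zeta=0$, this is the upper-polariton model of Ref. [1] with qubit relaxation added. We have reversed the overall sign of $H$ by complex conjugation, which does not affect the signal below.

The controls are the detuning $\delta$, the linear drive $\epsilon$ and the pump $\lambda$. All may depend on time. The offset $\zeta$ is optional. It gives a longitudinal force [16] and requires a second driven nonlinear element (Appendix A).

The output is measured by homodyne detection with efficiency $\eta$, which includes losses and amplifier noise. The record obeys [17]

$$dY=2\sqrt{\eta\kappa}\,\langle x\rangle_c\,dt+dW,\qquad x=(a+a^\dagger)/2 .\tag{3}$$

Here $\langle\cdot\rangle_c$ is the conditional expectation and $W$ is a standard Wiener process.

### B. Displaced frames

Take any path $\beta(t)$, set $\lambda=\beta^2$, and write $c=a-\beta$. The meter then has the dissipator $\kappa\mathcal D[c]$. For the qubit state $\sigma=g,e$, its Hamiltonian is (Appendix A)

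$$H_\sigma=Kc^\dagger(c^\dagger+2\beta^*)(c+2\beta)c+\delta_\sigma c^\dagger c+F_\sigma c^\dagger+F_\sigma^*c,\tag{4}$$

where $\delta_g=\delta$, $\delta_e=\delta+2\chi$ and

$$F_g=\epsilon+(\delta-i\kappa/2)\beta-i\dot\beta,\qquad F_e=F_g+2\chi(\beta-\zeta).\tag{5}$$

This Hamiltonian is tridiagonal in the Fock basis of $c$, with

$$\langle n+1|H_\sigma|n\rangle=\sqrt{n+1}\,(U\beta n+F_\sigma).\tag{6}$$

If $F_\sigma=0$, the coherent state $|\beta(t)\rangle$ is an exact solution.

## III. Qubit dependent confinement of the meter

Let $k,m\ge0$ be integers, and choose the drives so that

$$F_e=-kU\beta,\qquad 2\chi(\beta-\zeta)=mU\beta .\tag{7}$$

Without an offset, the second condition is just $2\chi=mU$, whatever the path $\beta(t)$. The device of Ref. [1] has $2\chi/U\approx7.4$, and this ratio changes with the ancilla–cavity hybridization.

The matrix element (6) now vanishes at $n=k$ for $e$ and at $n=k+m$ for $g$. Let $\Pi_r$ project on the levels $n\le r$ of $c$, and define

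$$\Pi=|e\rangle\langle e|\otimes\Pi_k+|g\rangle\langle g|\otimes\Pi_{k+m}.\tag{8}$$

Our first result, proved in Appendix B, is

$$\frac{d}{dt}{\rm Tr}\,\Pi\rho\ge0\tag{9}$$

for every state, every path $\beta(t)$, and all $\kappa$ and $T_1$. A state supported in $\Pi$ therefore never leaves it. If the $F_\sigma$ deviate from their prescribed values by at most $F_{\rm err}$, the right-hand side becomes $-F_{\rm err}^2/\kappa$.

To hold a result, we take $k=0$ and a constant $\beta=\alpha>0$. The *hold drives* are

$$\delta=-mK,\quad\lambda=\alpha^2,\quad\epsilon=-(mK-i\kappa/2)\alpha,\quad\zeta=\alpha\Big(1-\frac{mU}{2\chi}\Big).\tag{10}$$

For $2\chi=mU$ they consist of one tone at the mean polariton frequency and one pump at twice that frequency.

Starting from $|e\rangle|\alpha\rangle$, almost every measurement record satisfies

$$\langle x\rangle_c\ge\alpha-x_m\quad\text{at all times},\tag{11}$$

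whether or not the qubit relaxes. The constant $x_m\le\sqrt m$ is the largest zero of the Hermite polynomial $H_{m+1}$, divided by $\sqrt2$.

Appendix B also gives two converse statements. For $k=0$, confinement to a finite-dimensional subspace fails unless $m$ is a nonnegative integer. Moreover, no Hamiltonian gives a mode with single-photon loss two orthogonal, finite-dimensional invariant subspaces. The ground-state pointer therefore needs a different argument.

## IV. Stability of the ground-state pointer

With the hold drives and the qubit in $g$, the meter has a metastable state near $-\alpha$. Assume $\alpha^2\ge m+1$, put $y=\kappa/U$, and define

$$h(u)=\Big(1-\frac{u}{2\alpha}\Big)^{-m-1}e^{-2\alpha u},\qquad I_j=\int_0^\alpha u^jh(u)e^{u^2}du,$$

$$\nu=\sqrt{\frac{\pi y}{\sinh\pi y}}-y\Big(\frac{I_1}{4}+e^{-3\alpha^2/2}\Big),\qquad p_j=\frac{yI_j}{\nu},\tag{12}$$

$$\Delta=\sqrt2\,\big(p_1+p_0^2e^{p_0^2}\big),\qquad\tilde\eta=\frac{\sqrt\eta}{1+\sqrt{1-\eta}} .$$

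We require $\nu>0$. Appendix C defines a shift $u_0$, with $|u_0|\le p_0$, for which the following holds.

Start the meter in the coherent state $|-\alpha+u_0\rangle$ and detect its output for a time $T$. Consider any event that has probability at most $P$ for an ideal coherent tone of amplitude $\sqrt{\eta\kappa}\,(-\alpha+u_0)$. Its true probability is at most

$$B(P)=\left[(1+\Delta)\sqrt P+\big(1+2\tilde\eta\sqrt{\kappa T}\big)\Delta+\frac{2^{m+1}\alpha\sqrt{2\kappa T}}{\nu}\,e^{-\alpha^2}\right]^2 .\tag{13}$$

The last term controls switching and is exponentially small in the photon number. The quantity $\Delta$ measures the distortion of the pointer and vanishes with $\kappa/U$.

The derivation uses the coherent quantum absorber [18] and a truncated form of its known dark state [12]. What we add is an inequality that turns the truncation error into a finite-time bound on the detected field.

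## V. Qubit state latching readout

### A. Capture

The meter starts in vacuum. A capture pulse of duration $t_c$ should produce $|e\rangle|\alpha\rangle$ or $|g\rangle|-\alpha+u_0\rangle$, according to the initial qubit state. Let $\varepsilon_e$ and $\varepsilon_g$ be the trace distances from these targets. We treat switching of the controls as instantaneous and give two ways to capture.

*With the offset.* Choose

$$\delta=-\chi,\quad\lambda=\beta^2,\quad\epsilon=-(\chi+i\kappa/2)\beta-i\dot\beta,\quad\zeta=-\frac{i(\kappa\beta+2\dot\beta)}{2\chi}.\tag{14}$$

By Eq. (5), $F_e=0$ in the frame centered on $\beta$, and $F_g=0$ in the frame centered on $-\beta$. Both frames have the same $\lambda$. The two pointers are thus exactly $|\pm\beta(t)\rangle$, despite the Kerr term and the loss. Conditional displacement of a Kerr parametric oscillator has also been proposed for syndrome detection [19].

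Ramp $\beta$ linearly from $0$ to $\alpha-u_0/2$, then displace the meter by the small amount $u_0/2$. Only relaxation can spoil this sequence, so

$$\varepsilon_g=0,\qquad\varepsilon_e\le t_c/T_1 .\tag{15}$$

*Without the offset.* If $2\chi=mU$, the linear drive and the pump suffice. For any $\varepsilon>0$, Appendix D constructs pulses with peak frame amplitude $S$ such that

$$t_c=\frac{C}{US},\qquad\varepsilon_g,\varepsilon_e\le\varepsilon+\frac{C'}{S},\tag{16}$$

where $C$ and $C'$ do not depend on $S$. This is an existence result, and we have not evaluated the constants.

### B. Readout fidelity

After the capture, apply the hold drives and integrate the record for a time $T$. Report $e$ if $Y/(2\sqrt{\eta\kappa}\,T)$ exceeds the midpoint of $-\alpha+p_0$ and $\alpha-x_m$. Define

$$D=2\alpha-x_m-p_0,\qquad P_o=Q\big(D\sqrt{\eta\kappa T}\big),$$

where $Q$ is the standard Gaussian tail function, and assume $D>0$.

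For the target state $|e\rangle|\alpha\rangle$, Eqs. (3) and (11) show that an error requires $W_T\le-D\sqrt{\eta\kappa}\,T$. This has probability $P_o$. For the ideal tone of Sec. IV, the error probability is also at most $P_o$. An imperfect capture changes any probability by at most the trace distance. We obtain our main result,

$$\boxed{\;P(g|e)\le\varepsilon_e+P_o,\qquad P(e|g)\le\varepsilon_g+B(P_o).\;}\tag{17}$$

The qubit lifetime enters only through the capture, even when $T\gg T_1$.

One can therefore reduce $\kappa$ and lengthen $T$ without any relaxation penalty. Let $y\to0$ at fixed $\eta\kappa T=4$. Then $\Delta\to0$, $\nu\to1$ and $D\to2\alpha-x_m>\alpha$, so that $P_o\le e^{-2\alpha^2}/2$. Either capture can be made arbitrarily accurate with strong enough transient drives. Hence, for every $T_1$ and $\eta$, the fidelity $\mathcal F=1-[P(e|g)+P(g|e)]/2$ can reach

$$1-\mathcal F<21\,\frac{4^m\alpha^2}{\eta}\,e^{-2\alpha^2}.\tag{18}$$

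At fixed $m$, a small error $\varepsilon$ thus needs only about $\tfrac12\ln[1/(\eta\varepsilon)]$ photons in the pointers during the integration.

Table I evaluates Eq. (17) at finite parameters. We take $\chi/2\pi=24$ MHz, as in Ref. [1], and $m=7$, so that $U/2\pi\approx6.86$ MHz. We set $\alpha^2=16$ and $\kappa T=13.5$, with the efficiency $\eta=0.04$ measured in Ref. [7].

The capture is Eq. (14) with $t_c=10$ ns. It needs $|\zeta|<2.9$ and exposes the unrelaxed qubit to $|\beta|^2+|\zeta|^2<25$ photons. After a relaxation during the hold, the mean photon number stays below $(\alpha+\sqrt m)^2<45$.

**Table I.** Upper bounds on the error, derived in Appendix E. The last three columns bound $1-\mathcal F$.

| $\kappa/U$ | $T$ ($\mu$s) | $P(e\vert g)$ | $T_1=3.3\,\mu$s | $T_1=27\,\mu$s | $T_1=100\,\mu$s |
|---|---|---|---|---|---|
| 1/4 | 1.25 | $8.0\times10^{-4}$ | $2.0\times10^{-3}$ | $5.9\times10^{-4}$ | $4.6\times10^{-4}$ |
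| 1/8 | 2.5 | $2.1\times10^{-4}$ | $1.7\times10^{-3}$ | $3.0\times10^{-4}$ | $1.6\times10^{-4}$ |
| 1/16 | 5.0 | $7.4\times10^{-5}$ | $1.6\times10^{-3}$ | $2.3\times10^{-4}$ | $9.2\times10^{-5}$ |

In the last row with $T_1=3.3\,\mu$s, an excited qubit relaxes during the integration in 78% of the shots. The fidelity still exceeds 99.8%.

## VI. Conclusions and Outlook

A two-photon pump and the condition $2\chi=mU$ turn the metastable latch of a Kerr meter into one that is exactly preserved under qubit relaxation. Together with the bound on the other pointer, this gives a complete error guarantee without a semiclassical approximation. To our knowledge, neither the exact latch nor such a guarantee was previously available for a bistable Kerr readout.

The results have the following limits.

- They concern Eqs. (1)–(3). Thermal excitation, higher transmon levels, the second polariton and higher-order nonlinearities are omitted. Thermal photons would break the exact confinement.
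- Table I requires the offset drive, and more photons than the roughly nine used in Ref. [1].
- Table I also uses a narrower linewidth than Ref. [1]. At that experiment's value $\kappa\approx U$, the latch remains exact, but Eq. (13) is too loose to be useful.
- The scheme gains assignment fidelity at the cost of speed, and it does not restore a relaxed qubit.

It is therefore best suited to final measurements with a noisy amplification chain. A direct experimental test would be to check that $P(g|e)$ stops growing with $T$ at the commensurate point.

## Appendix A: Displaced frame and offset drive

For $\lambda=\beta^2$, the Kerr and pump terms equal $K(a^2-\beta^2)^\dagger(a^2-\beta^2)$ up to a constant, and $a^2-\beta^2=(c+2\beta)c$. The dissipator transforms as

$$\kappa\mathcal D[c+\beta]\rho=\kappa\mathcal D[c]\rho-i\Big[\frac{i\kappa}{2}(\beta^*c-\beta c^\dagger),\rho\Big].\tag{A1}$$

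The motion of the frame adds $-i\dot\beta c^\dagger+{\rm h.c.}$ Collecting the linear terms gives Eqs. (4) and (5). Terms acting only on the qubit phase play no role and are dropped.

For the offset, split $K=K_1+K_2$. Here $K_2$ comes from a nonlinear element that is not coupled to the qubit, such as a junction in the cavity. Driving this element through its own line replaces its contribution by $K_2(a-\xi)^{\dagger2}(a-\xi)^2$.

With $a'=a-K_2\xi/K$, the total nonlinearity is $Ka'^{\dagger2}a'^2$ plus quadratic and linear terms. These are absorbed into $\delta$, $\lambda$ and $\epsilon$. The qubit couples to $a^\dagger a=(a'-\zeta)^\dagger(a'-\zeta)$, with $\zeta=-K_2\xi/K$. Renaming $a'$ as $a$ gives Eq. (1).

## Appendix B: Exact confinement

In the moving frame $\Pi$ is constant. Equations (6) and (7) give $[H,\Pi]=0$. The adjoint dissipators give

$$\mathcal D^\dagger[c]\Pi_r=(r+1)|r+1\rangle\langle r+1|,\qquad\mathcal D^\dagger[\sigma_-]\Pi=|e\rangle\langle e|\otimes(\Pi_{k+m}-\Pi_k).$$

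Both operators are nonnegative, which proves Eq. (9). Pure dephasing of the qubit would contribute zero.

A drive error couples levels $r$ and $r+1$ across the boundary of each block. Since $|\rho_{r,r+1}|^2\le\rho_{rr}\rho_{r+1,r+1}$, that block contributes at least

$$\kappa(r+1)\rho_{r+1,r+1}-2F_{\rm err}\sqrt{(r+1)\rho_{rr}\rho_{r+1,r+1}}\ \ge\ -\frac{F_{\rm err}^2}{\kappa}\rho_{rr}.$$

Summing over the two blocks gives the stated rate.

The state $\rho$ is the average of the conditional states. If it is supported in $\Pi$, so are they, almost surely. Restricted to the levels $n\le m$, the operator $(c+c^\dagger)/\sqrt2$ is the Jacobi matrix of the Hermite polynomials. Its eigenvalues are the zeros of $H_{m+1}$, which proves Eq. (11). On the same levels $\|c\|=\sqrt m$, so $x_m\le\sqrt m$.

For the converses, recall that a subspace preserved by a master equation is invariant under its jump operators and its no-jump Hamiltonian.

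First take constant drives with $F_e=0$, and suppose $m$ in Eq. (7) is not a nonnegative integer. Then no element (6) vanishes for $g$. The vector $(H_g-i\kappa c^\dagger c/2)^j|0\rangle$ has highest level exactly $j$, so these vectors span an infinite-dimensional space.

Second, a nonzero finite-dimensional subspace invariant under $a$ contains an eigenvector of $a$, which is a coherent state. No two coherent states are orthogonal, so two such subspaces cannot be orthogonal.

## Appendix C: Output field of the ground-state pointer

### 1. An almost dark state

Put $b=a+\alpha$ and $s=-iy$. With the hold drives, Eq. (4) in the frame centered on $-\alpha$ reads

$$H_g(b)=Kb^\dagger(b^\dagger-2\alpha)(b-2\alpha)b-mKb^\dagger b+i\kappa\alpha(b^\dagger-b).$$

Introduce a fictitious mode $d$, the unnormalized coherent states $|u,u\rangle=e^{u(b^\dagger+d^\dagger)}|0\rangle$, and the operator

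$$M=H_g(b)-H_g(d)-\frac{i\kappa}{2}(b^\dagger-d^\dagger)b .$$

On $|u,u\rangle$, both $b$ and $d$ act as $u$, and $b^\dagger+d^\dagger$ acts as $\partial_u$. Therefore

$$M|u,u\rangle=K(b^\dagger-d^\dagger)\big[u(u-2\alpha)\partial_u+V(u)\big]|u,u\rangle,$$

$$V(u)=2\alpha u(2\alpha-u)+(s-m)u-2\alpha s .$$

The weight $w(u)=u^{s-1}h(u)$ satisfies $[u(u-2\alpha)w]'=Vw$, as one checks by differentiation. Multiplying by $w$ thus turns the bracket into a total derivative. Define

$$N=s\int_0^\alpha w\,du,\qquad\mathbb E[f]=\frac sN\int_0^\alpha wf\,du,\qquad\Phi=\mathbb E\big[|u,u\rangle\big],\qquad u_0=\mathbb E[u].\tag{C1}$$

The integrals are continued analytically from ${\rm Re}\,s>0$, through

$$s\int_0^\alpha u^{s-1}f\,du=f(0)\alpha^s+s\int_0^\alpha u^{s-1}[f(u)-f(0)]\,du .$$

For ${\rm Re}\,s>0$ the total derivative leaves only the boundary term at $u=\alpha$. This identity persists under the continuation. Hence $b\Phi=d\Phi$ and

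$$M\Phi=(b^\dagger-d^\dagger)R,\qquad R=-\frac{Ks}{N}\alpha^2w(\alpha)|\alpha,\alpha\rangle,\qquad\|R\|=\frac{2^m\kappa\alpha\,e^{-\alpha^2}}{|N|}.\tag{C2}$$

### 2. Distance from a coherent state

We first show that $|N|\ge\nu$. Let $\gamma=2\alpha-(m+1)/(2\alpha)\ge3\alpha/2$ and $v=u/(2\alpha)\le1/2$. Then

$$0\le\ln h+\gamma u=(m+1)[-\ln(1-v)-v]\le(m+1)v^2\le u^2/4,$$

so $0\le h-e^{-\gamma u}\le hu^2/4$. Compare $N$ with $s\int_0^\infty u^{s-1}e^{-\gamma u}du=\Gamma(1+s)\gamma^{-s}$, whose modulus is $\sqrt{\pi y/\sinh\pi y}$. The two differ by at most

$$y\int_0^\alpha\frac{hu}{4}\,du+y\int_\alpha^\infty\frac{e^{-\gamma u}}{u}\,du\le y\Big(\frac{I_1}{4}+e^{-3\alpha^2/2}\Big),$$

which proves the claim.

For any $f$ with $f(0)=0$, we now have

$$\|\mathbb E[f]\|\le\frac y\nu\int_0^\alpha h\|f\|\,\frac{du}{u}.$$

In particular, $|u_0|\le p_0$.

Write $Z=b^\dagger+d^\dagger$. Since $\|Z^n|0\rangle\|^2=2^nn!$, the exponential series gives

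$$\|(e^{uZ}-1)|0\rangle\|\le\sqrt2|u|e^{|u|^2},\qquad\|(e^{uZ}-1-uZ)|0\rangle\|\le\sqrt2|u|^2e^{|u|^2}.$$

Let $\Omega=|u_0,u_0\rangle$, which has norm at least one. Because $\mathbb E[1]=1$ and $\mathbb E[u]=u_0$,

$$\Phi-\Omega=\mathbb E[e^{uZ}-1-uZ]|0\rangle-(e^{u_0Z}-1-u_0Z)|0\rangle,$$

$$(b-u_0)\Phi=\mathbb E[u(e^{uZ}-1)]|0\rangle-u_0\,\mathbb E[e^{uZ}-1]|0\rangle .$$

The preceding estimates then give

$$\|\Phi-\Omega\|\le\Delta,\qquad\|(b-u_0)\Phi\|\le\Delta .\tag{C3}$$

### 3. Finite-time evolution

Set $\tilde b=b-u_0$ and $\tilde d=d-u_0$. By Eq. (A1), the meter has the dissipator $\kappa\mathcal D[\tilde b]$ and the Hamiltonian

$$\tilde H(\tilde b)=H_g(b)+\frac{i\kappa}{2}(u_0^*\tilde b-u_0\tilde b^\dagger).$$

In this frame, vacuum in the detected field represents the ideal tone of Sec. IV.

Send a fraction $\eta$ of the output to the detector. Send the remainder, in one direction only, into the mode $d$ with Hamiltonian $-\tilde H(\tilde d)$. This affects neither the meter nor the detector. The cascaded system [17,18] has the jump operators and no-jump generator

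$$L_1=\sqrt{\eta\kappa}\,\tilde b,\qquad L_2=\sqrt\kappa\,(\sqrt{1-\eta}\,\tilde b-\tilde d),$$

$$G=\tilde H(\tilde b)-\tilde H(\tilde d)-\frac{i\kappa}{2}(\tilde b^\dagger\tilde b+\tilde d^\dagger\tilde d)+i\kappa\sqrt{1-\eta}\,\tilde d^\dagger\tilde b .$$

They satisfy $i(G-G^\dagger)=L_1^\dagger L_1+L_2^\dagger L_2$. Using $\tilde b\Phi=\tilde d\Phi$, we find

$$G^\dagger\Phi=M\Phi+i\kappa(1-\sqrt{1-\eta})\,\tilde b^\dagger\tilde b\,\Phi .$$

Also $b-d=(L_2+\tilde\eta L_1)/\sqrt\kappa$. Equation (C2) therefore gives

$$G^\dagger\Phi=L_1^\dagger\phi_1+L_2^\dagger\phi_2,\qquad\phi_1=\frac{\tilde\eta}{\sqrt\kappa}(R+i\kappa\tilde b\Phi),\qquad\phi_2=\frac{R}{\sqrt\kappa}.\tag{C4}$$

Let $X^2=\|\phi_1\|^2+\|\phi_2\|^2$. Since $\tilde\eta\le1$, we have $X\le\sqrt{2/\kappa}\,\|R\|+\tilde\eta\sqrt\kappa\,\Delta$.

Put $\Phi_t=e^{-iGt}\Phi$ and $A=\|\Phi\|^2-{\rm Re}\langle\Phi|\Phi_T\rangle$. We have

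$$\frac{d}{dt}\langle\Phi|\Phi_t\rangle=-i\sum_j\langle\phi_j|L_j\Phi_t\rangle,\qquad\frac{d}{dt}\|\Phi_t\|^2=-\sum_j\|L_j\Phi_t\|^2 .$$

The Cauchy–Schwarz inequality gives

$$A\le X\sqrt T\,\big(\|\Phi\|^2-\|\Phi_T\|^2\big)^{1/2}\le X\sqrt{2TA}.$$

The last step follows from $\|\Phi-\Phi_T\|^2\ge0$. Hence $A\le2TX^2$.

Let $\mathcal U$ be the unitary evolution of both modes and both traveling fields over the time $T$. The field-vacuum component of $\mathcal U(\Phi\otimes{\rm vac})$ is $\Phi_T$. Therefore

$$\|\mathcal U(\Phi\otimes{\rm vac})-\Phi\otimes{\rm vac}\|=\sqrt{2A}\le2X\sqrt T .\tag{C5}$$

Finally, let $E$ be the measurement effect of the event in Sec. IV. It acts on the detected field and has vacuum expectation at most $P$. Equations (C3) and (C5) give

$$\|E^{1/2}\mathcal U(\Omega\otimes{\rm vac})\|\le\Delta+2X\sqrt T+(\|\Omega\|+\Delta)\sqrt P .$$

The normalized state $\Omega$ puts the meter in $|-\alpha+u_0\rangle$. Dividing by $\|\Omega\|\ge1$, inserting the bounds on $X$ and $\|R\|$, and squaring proves Eq. (13).

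## Appendix D: Capture without the offset

We extend the control of one blockaded subspace [20] to two subspaces at once. Let $\zeta=0$ and $2\chi=mU$, with $m\ge1$. Choose $k\ge1$ so large that the normalized truncations of $|\alpha\rangle$ to $n\le k$, and of $|-\alpha+u_0\rangle$ to $n\le k+m$, are within trace distance $\varepsilon/2$ of these states.

Impose Eq. (7) and $\delta_e=-4K|\beta|^2$. The evolution stays in the finite-dimensional range of $\Pi$. There,

$$H=U(\beta J+\beta^*J^\dagger)+H_0,\qquad J=J_k\oplus J_{k+m},$$

$$J_r=\sum_{n=0}^{r-1}w_n|n+1\rangle\langle n|,\qquad w_n=\sqrt{n+1}\,(n-r),$$

and $H_0=Kc^{\dagger2}c^2-2\chi|g\rangle\langle g|c^\dagger c$ does not depend on $\beta$.

In one block, commutation with the diagonal operator $[J_r^\dagger,J_r]$ multiplies $|n+1\rangle\langle n|$ by

$$w_{n+1}^2-2w_n^2+w_{n-1}^2=6n+2-4r .$$

These numbers are distinct. Linear combinations of repeated commutators therefore isolate each $|n+1\rangle\langle n|$, and likewise its adjoint. Thus $J_r$ and $J_r^\dagger$ generate $\mathfrak{sl}(r+1,\mathbb C)$.

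The algebras of the two blocks are simple and not isomorphic. By Goursat's lemma, a subalgebra that projects onto both is their direct sum. It follows that $i(J+J^\dagger)$ and $J-J^\dagger$ generate $\mathfrak{su}(k+1)\oplus\mathfrak{su}(k+m+1)$.

When a set of generators generates the Lie algebra of a connected group, every group element is a finite product of their exponentials [21]. So there is a piecewise constant control $f(\tau)$, with $|f|\le1$ on a finite interval $[0,C]$, for which $fJ+f^*J^\dagger$ maps the two vacua to the two truncated targets. Smooth $f$ and make it vanish at both ends, at a further cost of at most $\varepsilon/2$.

Now set $\beta(t)=Sf(USt)$. The displaced frame coincides with the original one at $t=0$ and at $t_c=C/(US)$. On the range of $\Pi$, the generators of $H_0$, photon loss and relaxation are bounded independently of $S$. By Duhamel's formula, they change the final state by at most a constant times $t_c$. This proves Eq. (16).

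## Appendix E: Evaluation of the bound

For $m=7$ and $\alpha=4$, write $he^{u^2}=e^{\varphi(u)}$, with $\varphi(u)=u^2-8u-8\ln(1-u/8)$. This function is convex, and

$$\varphi(0)=0,\qquad\varphi(1)<-5.93,\qquad\varphi(2)<-9.69,\qquad\varphi(4)<-10.4 .$$

It is therefore bounded above by $-5.93u$ on $[0,1]$, by $-5.93-3.76(u-1)$ on $[1,2]$, and by $-9.69$ on $[2,4]$. Integration gives $I_0<0.170$ and $I_1<0.030$.

For $y=1/4,\ 1/8,\ 1/16$, Eq. (12) then gives

$$\nu>0.948,\ 0.986,\ 0.996,\qquad\Delta<0.0141,\ 0.0061,\ 0.0029 .$$

In all three cases $p_0<0.045$. With $x_7<2.073$ and $\eta\kappa T=0.54$, we get $D\sqrt{\eta\kappa T}>4.32$. The bound $Q(z)\le e^{-z^2/2}/(z\sqrt{2\pi})$ gives $P_o<8.2\times10^{-6}$.

Moreover, $2\tilde\eta\sqrt{\kappa T}<0.743$, and the last term in the bracket of Eq. (13) is below $6.4\times10^{-4}$. Hence

$$P(e|g)\le\big[0.00287(1+\Delta)+1.743\,\Delta+0.00064\big]^2,\qquad P(g|e)\le\frac{10\ {\rm ns}}{T_1}+8.2\times10^{-6}.$$

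Rounding upward gives Table I.

## Appendix F: Comparison with other readouts

**Table II.** Measured errors and the present bounds.

| Readout | Quantum-limited amplifier | Error | Nature of the figure |
|---|---|---|---|
| Ref. [1], $T_1=3.3\,\mu$s | no | $1.4\times10^{-2}$ | measured |
| Ref. [7], $T_1=27\,\mu$s | no | $6\times10^{-3}$ | measured |
| Ref. [6] | no | $2\times10^{-3}$ | measured |
| Ref. [8] | yes | $1.7\times10^{-3}$ | measured |
| This work, $T_1=3.3\,\mu$s | no | $\le1.6\times10^{-3}$ | model bound |
| This work, $T_1=27\,\mu$s | no | $\le2.3\times10^{-4}$ | model bound |

The measured figures include preparation errors and effects absent from our model. The budget of Ref. [1] leaves about $5\times10^{-3}$ once preparation errors are removed. Reference [6] estimates its own measurement error, excluding other sources, to be below $10^{-3}$. Reference [7] estimates $3.1\times10^{-3}$ from overlap and relaxation alone, and both mechanisms are included in our bound. All four experiments are faster than the scheme in Table I.
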